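\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization*}{Organization}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\mathit{Cone}}

\title{A connected sum formula for embedded contact homology at all actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the action-filtered embedded contact homology of a contact connected sum with the mapping cone built from the $U$ maps of the summands. For one fixed handle, which need not be small, the two are interleaved as $\F[U]$-modules at all actions simultaneously. The additive error is the action of the Reeb orbit in the handle, and this is optimal. This strengthens a formula of Wang, in which the handle has to shrink as the action grows.
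\end{abstract}

\section{Introduction}

\subsection{Filtered embedded contact homology}
Let $\F=\Z/2\Z$, and let $\lambda$ be a nondegenerate contact form on a closed connected three-manifold $Y$. The chain complex $ECC(Y,\lambda)$ of Hutchings' embedded contact homology is generated over $\F$ by finite sets of embedded Reeb orbits with multiplicities, where hyperbolic orbits have multiplicity one. Its differential counts holomorphic currents of ECH index one in $\R\times Y$. Counting currents of index two through a base point gives a chain map $U$. The complex splits over $\Gamma\in H_1(Y)$, and the empty set is a cycle. See \cite{Hu2} for details.

The generators of symplectic action $\Act<L$ span a subcomplex with homology $ECH^L(Y,\lambda)$. Taubes \cite{Ta1} identified the direct limit of these groups with Seiberg--Witten Floer cohomology. The groups themselves depend on $\lambda$. Together with $U$ and the inclusion-induced maps, they determine the ECH spectrum \cite{Hu1}: when $[\emptyset]\neq0$,
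\begin{equation}\label{eq:ck}
c_k(Y,\lambda)=\inf\{L \mid \text{some }\zeta\in ECH^L(Y,\lambda)\text{ satisfies }U^k\zeta=[\emptyset]\text{ in the direct limit}\}.
\end{equation}

\subsection{The main theorem}
Fix closed connected three-manifolds $Y_1,Y_2$ with nondegenerate contact forms $\lambda_1,\lambda_2$. Let $(C_i,\partial_i)$ be their ECH chain complexes, with $U$ maps $U_i$. Define
\begin{equation}\label{eq:cone}
\Cone:=C_1\otimes C_2\otimes \F[h]/(h^2),\qquad \partial_{cone}:=\partial_1+\partial_2+h(U_1+U_2),
\end{equation}
where an operator with subscript $i$ acts on the factor $C_i$. We let $U$ act by $U_1$. The subcomplex $\Cone^L$ is spanned by the elements $\gamma_1\otimes\gamma_2$ and $h\,\gamma_1\otimes\gamma_2$ with $\Act(\gamma_1)+\Act(\gamma_2)<L$.

To form a connected sum, choose embedded flow boxes
\begin{equation}\label{eq:box}
B_i=D(A)\times[-b,b]\subset Y_i,\qquad \lambda_i|_{B_i}=dt+\rho\,d\theta .
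\end{equation}
Here $D(A)$ is the disk of area $A$, $\rho$ is $\pi$ times the squared radius, and $\theta\in\R/\Z$. The boxes may be placed anywhere and may be large. Fix $T>0$ such that a Reeb trajectory leaving $B_i$ stays outside it for time at least $T$.

We replace $B_1\sqcup B_2$ by a \emph{neck}. This is a rotationally symmetric contact form on $[1,2]\times S^2$ with a single Reeb orbit, which is hyperbolic (Definition~\ref{def:neck}). The \emph{size} of the neck is the action of this orbit. Its \emph{delay} measures how much it lengthens the trajectories crossing it, not counting their rotation about the axis. A Weinstein one-handle, rescaled to size $s$, is a neck with delay $O(s)$. There are also necks of every size in $(0,A)$ with arbitrarily small delay.

\begin{theorem}\label{thm:main}
Let $\lambda$ be the contact form on $Y_1\#Y_2$ given by a neck of size $a$ and delay at most $d$, and put $\kappa=e^{d/T}$. For all $L>0$ there are $\F[U]$-linear maps
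\begin{align*}
\Phi&:ECH^L(Y_1\#Y_2,\lambda)\longrightarrow H_*(\Cone^{\kappa L}),\\
\Psi&:H_*(\Cone^{L})\longrightarrow ECH^{\kappa(L+a)}(Y_1\#Y_2,\lambda).
\end{align*}
They commute with the inclusion-induced maps, and they preserve $[\emptyset]$ and the splitting over $H_1(Y_1)\oplus H_1(Y_2)$. Both $\Phi\circ\Psi$ and $\Psi\circ\Phi$ are inclusion-induced maps.
\end{theorem}

The form $\lambda$ is allowed to be degenerate; see Section~\ref{sec:filtered}. In the direct limit we obtain an isomorphism $ECH(Y_1\#Y_2)\cong H_*(\Cone)$ of $\F[U]$-modules.

\begin{remark}
The closest earlier result is due to Wang \cite[Theorem 1.1]{W}, who proved this last isomorphism over $\F$ using the holomorphic planes of Fish and Siefring \cite{FS}. Wang also identified the two complexes below a given action $L$, provided the handle is so thin that no Reeb orbit of action less than $L$ runs through it \cite[Proposition 1.4]{W}. The required thinness comes from a compactness argument and depends on $L$. We use Wang's work for such handles. The main new point of Theorem~\ref{thm:main} is that one handle serves for every $L$, although the orbits involved may then cross it many times.

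Unfiltered connected sum formulas are known in Heegaard Floer homology \cite{OS}, in monopole Floer homology \cite{KLT,Lin}, and for the hat version of ECH \cite{CGHH}. They do not address the action filtration.
\end{remark}

Neither error term in Theorem~\ref{thm:main} can be dropped.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Suppose that $a<T$ and that $\kappa a$ is less than the action of every Reeb orbit of $\lambda_1$ and $\lambda_2$. If the conclusion of Theorem~\ref{thm:main} holds with $a'\ge 0$ in place of $a$, then $a'\ge a/\kappa$. Since $\kappa$ can be arbitrarily close to $1$, the coefficient of $a$ is optimal.
\item Let $Y_1,Y_2$ be boundaries of irrational ellipsoids, and fix $a\in(0,A)$. There is $c>0$ with the following property. For every small $d>0$, some neck of size $a$ and delay at most $d$ admits no maps as in Theorem~\ref{thm:main} with both target levels equal to $(1+cd)L+\mathrm{const}$.
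\end{enumerate}
\end{proposition}

Define $c_k^{\otimes}$ by (\ref{eq:ck}) with $H_*(\Cone^L)$ in place of $ECH^L$. The following is immediate from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:spectrum}
If $[\emptyset]\ne0$ in $ECH(Y_1\#Y_2)$, then for every $k$,
\[
\kappa^{-1}c_k^\otimes\le c_k(Y_1\#Y_2,\lambda)\le\kappa\,(c_k^\otimes+a).
\]
In particular, for a Weinstein handle rescaled to size $s$ we have $|c_k-c_k^\otimes|\le Cs(1+c_k^\otimes)$ whenever $c_k^\otimes$ is finite, with $C$ independent of $k$ and $s$.
\end{corollary}

\subsection{Ideas of the proof of the main theorem}
An averaging argument first replaces the neck by a model of the same size, at the cost of the factor $\kappa$. In the model, $Y_1$ and $Y_2$ are cut along transverse disks of area $s$ and reglued crosswise. We then decrease $s$ from $a$ until the neck is thin.

In the model, a Reeb orbit passing close to the common boundary $\Lambda$ of the disks follows a closed walk in a directed graph $G$, made of $\Lambda$ and its Reeb chords. The derivative of its action in $s$ is the total angle that it travels along $\Lambda$. This angle can be of order $L/s$ for an orbit of action $L$, so estimating each orbit separately gives no useful bound.

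The key step is that all generators travelling more than one full turn cancel, within an arbitrarily short action window. To prove this, we identify the complex in such a window with sutured ECH complexes of a neighborhood of $G$. Each union of disjoint embedded loops in $G$ contributes one dimension to this sutured ECH. A Heegaard diagram, together with the isomorphism of Colin, Ghiggini and Honda \cite{CGH}, shows that there is no room for anything else. It follows that filtered ECH moves with speed between $0$ and $1$ as $s$ varies, and integrating gives the error $a$.

\subsection{Further directions}
Our proof uses the rotational symmetry of the neck and coefficients in $\F$, and it does not produce canonical maps $\Phi,\Psi$. It would be interesting to remove these restrictions.

Wang \cite[Conjecture 1.6]{W} proposed that $c_k(Y_1\#Y_2)$ tends to $\max_{i+j=k}(c_i(Y_1)+c_j(Y_2))$ as the handle shrinks. Corollary~\ref{cor:spectrum} shows that the limit is $c_k^\otimes$, with a relative error that is uniform in $k$. For irrational ellipsoids, $C_i$ has a basis $\zeta_0,\zeta_1,\dots$ with $\partial_i=0$ and $U\zeta_j=\zeta_{j-1}$. The only nonzero cycle of degree $2k$ in $\Cone$ is then $\sum_{i+j=k}\zeta_i\otimes\zeta_j$, so $c_k^\otimes$ is Wang's maximum. We do not claim this equality in general.

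\begin{organization*}
Section~\ref{sec:overview} collects background. Section~\ref{sec:necks} defines and compares necks. Section~\ref{sec:orbits} describes the Reeb orbits of the model. Section~\ref{sec:local} proves the cancellation, and Section~\ref{sec:size} uses it to change the size of the neck. Section~\ref{sec:thin} computes the $U$ map for a thin handle. Section~\ref{sec:limit} completes the proofs.
\end{organization*}

\section{An overview of filtered and sutured ECH}\label{sec:overview}

\subsection{Interleavings}
A \emph{persistence module} $E$ will mean a family of $\F[U]$-modules $E^L$, $L>0$, with transitive maps $i:E^L\to E^{L'}$ for $L\le L'$. Each $E^L$ carries a splitting over $H_1(Y_1)\oplus H_1(Y_2)$ and an element $[\emptyset]$. All maps must preserve these data. We call $E$ \emph{tame} if $E^L=\varinjlim_{L'<L}E^{L'}$ and if $i$ has finite rank whenever $L<L'$.

\begin{definition}
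Let $\varphi,\psi$ be continuous strictly increasing functions with $\varphi(L),\psi(L)\ge L$. We say that $E$ and $F$ are \emph{$(\varphi,\psi)$-interleaved} if there are maps $E^L\to F^{\varphi(L)}$ and $F^L\to E^{\psi(L)}$ which commute with $i$ and whose two composites equal $i$. For numbers $x,y\ge0$, \emph{$(x,y)$-interleaved} refers to the functions $L+x$ and $L+y$. We add the words \emph{below $L_0$} if the statement holds after $E^L$ and $F^L$ are replaced by zero for $L>L_0$.
\end{definition}

Interleavings can be composed, and so can interleavings below $L_0$.

\begin{lemma}\label{lem:limit}
Suppose that tame modules $E,F$ are $(\varphi+\delta,\psi+\delta)$-interleaved below $L_0$ for all $\delta,L_0>0$. Then they are $(\varphi,\psi)$-interleaved.
\end{lemma}
\begin{proof}
Choose interleavings $\Phi_n,\Psi_n$ for $\delta=1/n$ and $L_0=n$, and fix a nonprincipal ultrafilter on $\mathbb N$. Write $x\in E^L$ as $i(x')$ with $x'\in E^{L'}$ and $L'<L$. The elements $i\Phi_n(x')\in F^{\varphi(L)}$ are defined for large $n$, and two choices of $x'$ give the same elements for large $n$. They come from a fixed level below $\varphi(L)$, so they lie in a finite set. Let $\Phi(x)$ be their limit along the ultrafilter, and define $\Psi$ likewise. Each required identity involves finitely many elements and holds for a set of $n$ in the ultrafilter. Hence it holds in the limit.
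\end{proof}

\subsection{The filtered ECH}\label{sec:filtered}
If $f>0$ and both $\lambda$ and $e^f\lambda$ are nondegenerate, there are cobordism maps $ECH^L(e^f\lambda)\to ECH^L(\lambda)$. They are compatible with composition, scaling and inclusion, and for constant $f$ they are the inclusion-induced maps after scaling \cite[Theorem 1.9]{HT2}. They preserve $U$, $[\emptyset]$ and homology classes; see also \cite{Hu1,CHR}.

For an arbitrary contact form $\lambda$, let $ECH^L(\lambda)$ be the direct limit of $ECH^L(e^f\lambda)$ as $f>0$ decreases to zero, with $e^f\lambda$ nondegenerate. This agrees with the usual group if $\lambda$ is nondegenerate. Write $ECH(\lambda)$ for the resulting persistence module. Write $\Spec(\lambda)$ for the set of finite sums of actions of Reeb orbits.

\begin{proposition}\label{prop:ech}
The module $ECH(\lambda)$ is tame, and the following hold.
\begin{enumerate}
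\item If $|f|<c$, then $ECH(e^f\lambda)$ and $ECH(\lambda)$ are $(e^cL,e^cL)$-interleaved.
\item If $[L,L']$ misses $\Spec(\lambda)$, then $i:ECH^L(\lambda)\to ECH^{L'}(\lambda)$ is an isomorphism.
\item Let $\lambda_s$ be a smooth path of contact forms whose spectra all miss $t_0<\dots<t_m$. Then the diagram $ECH^{t_0}(\lambda_s)\to\dots\to ECH^{t_m}(\lambda_s)$ is independent of $s$ up to isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from the properties of the cobordism maps. Tameness follows from the nondegenerate case and (1). By the Arzel\`a--Ascoli theorem, a compact set missing $\Spec(\lambda)$ has a neighborhood that misses the spectra of all $C^\infty$-nearby forms. This reduces (2) to the nondegenerate case, where it is clear. For (3), Gray's theorem makes nearby forms in the path differ by a conformal factor close to $1$. By (2), the maps in (1) are then isomorphisms near each $t_j$.
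\end{proof}

\subsection{Sutured ECH}
A sutured contact three-manifold $(M,\alpha)$ has boundary $R_-\cup([-1,1]\times\Gamma_M)\cup R_+$. The Reeb field enters transversely through $R_-$ and exits transversely through $R_+$, and $\alpha$ restricts to a Liouville form on both. Near the vertical part, $\alpha=C\,dz+\beta$, where $z\in[-1,1]$ and $\beta$ is pulled back from a collar of $\partial R_\pm$. The sutured ECH of \cite{CGHH} counts curves in the symplectization of a completion of $M$. It uses \emph{tailored} almost complex structures, which are unrestricted on a compact subset of the interior. It splits as $ECH(M)=\bigoplus_{Z\in H_1(M)}ECH(M,Z)$.

\begin{theorem}[{\cite[Theorem 1.3]{CGH}}]\label{thm:cgh}
The total vector space $ECH(M)$ is isomorphic to the sutured Floer homology $SFH(-M,-\Gamma_M)$ over $\F$.
\end{theorem}

We use only the equality of total dimensions. If $H_2(M)=0$, every balanced Heegaard diagram of $(M,\Gamma_M)$ is admissible \cite[Section 3]{Ju}. In that case $\dim ECH(M)$ is at most the number of Heegaard Floer generators of any such diagram.

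\section{Necks for the connected sum}\label{sec:necks}

\subsection{Size and delay}
\begin{definition}\label{def:neck}
A \emph{neck} is a compact manifold $N$ with a contact form $\alpha$ and an $\R/\Z$-action preserving $\alpha$, such that:
\begin{enumerate}
\item up to corners, $N$ is equivariantly diffeomorphic to $[1,2]\times S^2$ with the rotation action;
\item a neighborhood of $\partial N$ is identified with a neighborhood of the boundary in $B_1\sqcup B_2$, respecting the contact forms and the rotations;
\item $N$ contains exactly one embedded Reeb orbit $h$, and $h$ is hyperbolic.
\end{enumerate}
Its \emph{size} is $a=\Act(h)$.
\end{definition}

The function $\rho:=\alpha(\partial_\theta)$ extends the coordinate $\rho$ and vanishes on the two fixed arcs. It is preserved by the Reeb flow. We regard it as a function on the disk $Q=N/(\R/\Z)$, using the squared distance to a fixed arc as a boundary coordinate. Since $d\rho=-\iota_{\partial_\theta}d\alpha$, its critical points are the circle orbits which are Reeb orbits. Thus it has one critical point, a nondegenerate saddle of value $a\in(0,A)$.

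There are no closed level curves, since one would enclose an extremum. So each regular level consists of two arcs, running from the bottom faces of the boxes to the top faces. We call these arcs \emph{passages}. The critical level consists of four separatrices. Every Reeb trajectory in $N$ other than $h$ moves monotonically along a passage or a separatrix.

Extend $\theta$ from a neighborhood of $\partial N$ to an equivariant $\R/\Z$-valued function off the fixed arcs, which is a polar angle near them. Then
\begin{equation}\label{eq:invariant}
\alpha=\rho\,d\theta+\beta,\qquad \alpha\wedge d\alpha=(\rho\,d\beta+\beta\wedge d\rho)\wedge d\theta,
\end{equation}
for a smooth one-form $\beta$ on $Q$.

\begin{definition}
The neck has \emph{delay at most $d$} if $\theta$ can be chosen so that $|\int_p\beta-2b|\le d$ for every passage $p$.
\end{definition}

Passages have bounded length, so every neck has finite delay. Weinstein's one-handle \cite{We}, attached symmetrically as in \cite[Section 5]{FS}, is a neck. We can shrink any neck by the scaling $(\rho,t)\mapsto(\epsilon\rho,\epsilon t)$ and extend it by the standard form. This multiplies both its size and its delay by $\epsilon$.

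\begin{lemma}\label{lem:compare}
Let $\lambda,\lambda'$ be the connected sum forms given by two necks of the same size, with delays at most $d$ and $d'$. For every $c>(d+d')/T$, the modules $ECH(\lambda)$ and $ECH(\lambda')$ are $(e^cL,e^cL)$-interleaved.
\end{lemma}
\begin{proof}
There is a diffeomorphism $Q\to Q'$ which matches the functions $\rho$ and is the identity near the faces of the boxes. To construct it, match Morse charts at the saddles so that separatrices ending on the same face correspond, and extend along the level arcs. Lift it using the angle functions. We may now assume that the necks are $\rho\,d\theta+\beta$ and $\rho\,d\theta+\beta'$ on one manifold. The contact condition in (\ref{eq:invariant}) is linear in $\beta$. So $\mu_s=(1-s)\lambda+s\lambda'$ is a contact form for $s\in[0,1]$.

Let $R_s$ be its Reeb field, with flow $\phi_s^t$, and let $u_s=\dot\mu_s(R_s)$. A trajectory of duration $\tau$ makes at most $\tau/T+1$ complete passages, each contributing at most $d+d'$ to $|\int u_s|$. It has at most two other pieces in the neck. Their contributions are uniformly bounded, because $\beta'-\beta$ is a form on $Q$. Hence for large $\tau$ the average
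\[
\bar u_s=\frac1\tau\int_0^\tau u_s\circ\phi_s^t\,dt
\]
satisfies $|\bar u_s|<c$ everywhere.

Put $g_s=-\frac1\tau\int_0^\tau(\tau-t)\,u_s\circ\phi_s^t\,dt$, so that $dg_s(R_s)=u_s-\bar u_s$. Define a vector field $X_s$ by
\[
\mu_s(X_s)=-g_s,\qquad \iota_{X_s}d\mu_s=-\dot\mu_s+dg_s+\bar u_s\mu_s .
\]
This is possible since the last expression vanishes on $R_s$. Then $\dot\mu_s+\mathcal L_{X_s}\mu_s=\bar u_s\mu_s$. So the flow of $X_s$ pulls $\lambda'$ back to $e^f\lambda$ with $|f|<c$. Apply Proposition~\ref{prop:ech}(1).
\end{proof}

\subsection{The branched model}
Fix a compact interval $I\subset(0,A)$. For $s\in I$, cut $Y_1$ and $Y_2$ along the disks $\{\rho\le s,\ t=0\}$ and reglue them crosswise. The two boxes become the double cover of one box, branched along the circle $\Lambda=\{\rho=s,\ t=0\}$. Near $\Lambda$ we use smooth coordinates $(x,y,\theta)$ with
\[
t=\tfrac12(x^2-y^2),\qquad \rho-s=xy .
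\]
These manifolds form a smooth bundle over $I$. We trivialize it and denote the fiber by $Y=Y_1\#Y_2$.

The forms $\lambda_1,\lambda_2$ fit together to a smooth one-form $\lambda^{s,0}$ on $Y$, which is contact off $\Lambda$. Following Gonzalo \cite{Go}, set
\[
\lambda^{s,\eta}=\lambda^{s,0}+\eta\nu,\qquad \nu=\tfrac12\chi(x^2+y^2)(x\,dy-y\,dx).
\]
Here $\chi$ is a cutoff function with small support, equal to $1$ near $0$. The two-form in (\ref{eq:invariant}) is
\[
(x^2+y^2)\,dx\wedge dy+\eta(\rho\,d\nu+\nu\wedge d\rho).
\]
Its second term is positive near $x=y=0$, so $\lambda^{s,\eta}$ is a contact form for all small $\eta>0$. It defines a neck of size $s$ with $h=\Lambda$. The delay is $O(\eta)$, since $\int dt=2b$ on every passage.

Let $f(\rho,t)$ be supported in the interior of the box and constant near $\Lambda$. For small $|\epsilon|$, the function $e^{\epsilon f}\rho$ is strictly increasing in $\rho$, with positive derivative. Its level arcs are therefore graphs over $t$. It follows that
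\begin{equation}\label{eq:conformal}
e^{\epsilon f}\lambda^{s,\eta}\text{ defines a neck of size }e^{\epsilon f(\Lambda)}s\text{ and delay }O(|\epsilon|+\eta).
\end{equation}

\begin{lemma}\label{lem:lipschitz}
There is a constant $C$ such that, for $s,s'\in I$ with $|s-s'|$ and $\eta$ small, the modules $ECH(\lambda^{s,\eta})$ and $ECH(\lambda^{s',\eta})$ are $(e^cL,e^cL)$-interleaved with $c=C(|s-s'|+\eta)$.
\end{lemma}
\begin{proof}
In (\ref{eq:conformal}), take $f=1$ near $\{t=0,\ \rho\in I\}$ and $\epsilon=\log(s'/s)$. Compare the resulting form with $\lambda^{s,\eta}$ by Proposition~\ref{prop:ech}(1), and with $\lambda^{s',\eta}$ by Lemma~\ref{lem:compare}.
\end{proof}

\section{Reeb orbits in the branched model}\label{sec:orbits}

\subsection{Chords and free orbits}
Fix a volume form equal to $dx\wedge dy\wedge d\theta$ near $\Lambda$, and let $V_\eta$ be the vector field dual to $d\lambda^{s,\eta}$. It depends smoothly on $s$ and on $\eta\ge0$. It is a positive multiple of the Reeb field wherever the form is contact. Near $\Lambda$,
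\begin{equation}\label{eq:V}
V_\eta=x\partial_x-y\partial_y+\eta\partial_\theta .
\end{equation}
For small $r$, let $M_0=\{|x|,|y|\le r\}$. A trajectory crossing $M_0$ with $xy=q\ne0$ turns through the angle
\begin{equation}\label{eq:turn}
\Delta\theta=\eta\log(r^2/|q|),\qquad\text{and has action }(s+q)\Delta\theta+\Delta t+O(\eta)\text{ in }M_0 .
\end{equation}

A \emph{chord} is a nonconstant trajectory of $V_0$ which tends to $\Lambda$ in both directions. A \emph{free orbit} is a nonconstant closed trajectory of $V_0$. Both consist of Reeb trajectories of $\lambda_1$ and $\lambda_2$, switching summands whenever they meet the open disks. Their action is the integral of $\lambda^{s,0}$.

\begin{lemma}\label{lem:compact}
Let $s_n\to s$ and $\eta_n\to0$. Let $\gamma_n$ be Reeb orbits of $\lambda^{s_n,\eta_n}$, or chords or free orbits if $\eta_n=0$, with bounded action. Then a subsequence converges, together with its action, to one of the following: a cover of a free orbit, or a concatenation of chords and positively oriented paths in $\Lambda$. These paths may be constant, and they are all constant if all $\eta_n$ vanish.
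\end{lemma}
\begin{proof}
The number of visits to $M_0$ is bounded, since the return time is bounded below. Outside $M_0$ the Reeb fields converge smoothly. By (\ref{eq:turn}), the angles $\Delta\theta$ are bounded. A crossing with $q_n\to q\ne0$ converges to a trajectory of $V_0$. A crossing with $q_n\to0$ converges to an incoming separatrix, a path in $\Lambda$ of angle $\lim\Delta\theta$, and an outgoing separatrix. The actions converge by (\ref{eq:turn}). The case of covers of $\Lambda$ is clear.
\end{proof}

\begin{definition}
We call $s$ \emph{generic} if:
\begin{enumerate}
\item all free orbits and their covers are nondegenerate;
\item the unstable and stable manifolds of $\Lambda$ meet transversely along every chord;
\item the initial and terminal points of all chords are pairwise distinct points of $\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
After multiplying $\lambda_1\sqcup\lambda_2$ by a function arbitrarily $C^\infty$-close to $1$, and equal to $1$ on the boxes, almost every $s\in I$ is generic.
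\end{lemma}
\begin{proof}
For given $s$, the chords and embedded free orbits are injective and pairwise disjoint, and each meets the complement of the boxes. A perturbation supported near one such point realizes any small change of the one-jet of the area-preserving holonomy along that trajectory. It can be chosen not to affect any other given chord.

Locally, a chord is specified by $s$ and its initial angle, subject to the single equation $\rho=s$ at its terminal point. A coincidence between two endpoints adds one equation. By the previous paragraph, these equations are transverse once the perturbation is included as a variable. By the Sard--Smale theorem, for a generic perturbation the pairs $(s,\text{chord})$ form a one-manifold and the coincidences form a countable set. Sard's theorem for the projection to $s$ then gives (2) and (3) for almost every $s$.

The usual argument gives (1) generically for all rational $s$. This suffices, since a free orbit for $s$ is a free orbit for all nearby values.
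\end{proof}

\subsection{The action spectrum}
Fix $L_0>0$ and a generic value $s_0$. By Lemma~\ref{lem:compact} and genericity, there are finitely many chords and free orbits below any given action. Let $G$ be the union of $\Lambda$ and the chords of action at most $L_0+2$. It is a directed trivalent graph, or just a circle. We call its edges in $\Lambda$ \emph{arcs}, and write $|e|$ for the angular length of an arc $e$. Thus $\sum_e|e|=1$.

The graph continues smoothly to $s$ near $s_0$. For such $s$, Lemma~\ref{lem:compact} shows that every chord of action at most $L_0+1$ belongs to this continuation. It also shows that the free orbits in this action range are the same as for $s_0$.

\begin{definition}
A \emph{cycle} is a class $Z\in H_1(G;\Z)$ with nonnegative coefficients $m_c$ on the chords and $n_e$ on the arcs. Its action is $\ell_Z(s)=\int_Z\lambda^{s,0}$. It is \emph{simple} if $n_e\le1$ for all $e$.
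\end{definition}

Since $G$ is trivalent, the simple cycles are exactly the unions of disjoint embedded directed loops, including the empty union.

\begin{lemma}\label{lem:speed}
We have $\ell_Z'=\sum_en_e|e|$. In particular $\ell'_Z\ge0$, and $\ell_Z'\le1$ if $Z$ is simple.
\end{lemma}
\begin{proof}
Put $v=\sum_e n_e|e|$, so that $\ell_Z=\sum_c m_c\Act(c)+sv$. Let $\theta_c^-$ and $\theta_c^+$ be the initial and terminal angles of $c$. The first variation of the action of a Reeb trajectory consists of boundary terms only. The terms at the switching points cancel, so $\Act(c)'=s(\theta_c^+-\theta_c^-)'$. Since $Z$ is closed, $v'=-\sum_c m_c(\theta_c^+-\theta_c^-)'$. Hence $\ell_Z'=v$.
\end{proof}

Let $\mathcal S$ be the finite set of functions $s\mapsto\Act(\gamma)+\ell_Z(s)$ whose value at $s_0$ is at most $L_0+2$. Here $\gamma$ is a set of free orbits with multiplicities and $Z$ is a cycle. Lemma~\ref{lem:compact} gives the following.

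\begin{corollary}\label{cor:spec}
There is a neighborhood $I_0$ of $s_0$ with the following property. Given $\delta>0$, for all small $\eta$ and all $s\in I_0$, every point of $\Spec(\lambda^{s,\eta})\cap[0,L_0+1]$ is within $\delta$ of $\ell(s)$ for some $\ell\in\mathcal S$.
\end{corollary}

\section{The local complex}\label{sec:local}
Throughout this section $s=s_0$ is generic. Our goal is the following cancellation.

\begin{proposition}\label{prop:window}
Let $[L_-,L_+]\subset(0,L_0+1)$ contain exactly one value $\ell_*$ of the functions in $\mathcal S$ at $s_0$, and let $\ell_*$ lie in its interior. Suppose that $Z$ is not simple whenever $\Act(\gamma)+\ell_Z(s_0)=\ell_*$. Then for all small $\eta$, the map $ECH^{L_-}(\lambda^{s_0,\eta})\to ECH^{L_+}(\lambda^{s_0,\eta})$ is an isomorphism.
\end{proposition}

\subsection{A sutured neighborhood of the graph}
We build an isolating block for $G$, in the sense of Conley and Easton \cite{CE}. On a trajectory of $V_0$ near a chord $c\subset G$, let $p$ and $q$ be the values of $xy$ near the beginning and near the end of $c$. By transversality, $(p,q)$ are coordinates on the space of these trajectories. Let $z\in[0,1]$ be a parameter along them, from the plane $|x|=r$ to the plane $|y|=r$. Define
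\[
M_c=\{|p|\le(1+z)r^2,\ |q|\le(2-z)r^2\},\qquad M=M_0\cup\bigcup_cM_c .
\]
Fix $r$ small. Then the tubes $M_c$ are disjoint and meet $M_0$ only in their ends. These ends lie over disjoint short intervals of $\Lambda$ around the endpoints of the chords. The handlebody $M$ retracts to $G$ and misses the free orbits of action at most $L_0+2$.

The field $V_0$ enters $M$ transversely through the faces $|y|=r$ and $|p|=(1+z)r^2$. It exits transversely through the faces $|x|=r$ and $|q|=(2-z)r^2$. It preserves $\theta$ in $M_0$, so a trajectory in $M$ passes through at most one tube. Hence the set of points whose whole trajectory stays in $M$ is $G$.

We now make the boundary sutured. In a flow box at a boundary point, $M$ is bounded by one or two piecewise smooth graphs. After smoothing these, we have an entrance surface $R_-$ and an exit surface $R_+$ which meet in a convex corner. Delete the shortest trajectories near the corner, so that it is replaced by annuli tangent to the flow. Flowing from $R_-$ identifies a neighborhood of each annulus with
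\[
\{(w,z)\mid w\in(-1,0]\times S^1,\ 0\le z\le g(w)\},\qquad \lambda^{s_0,0}=dz+\beta,\quad d\beta>0 .
\]
Extend $d\beta$ to an area form on a longer collar, and extend $\beta$ as a primitive. With enough added area, the integral of $\beta$ over the outer boundary is positive. Adding an exact form near that boundary makes $\beta$ positive along it. Finally, extend $g$ to a positive function which equals one fixed constant near all the outer boundaries.

We obtain a handlebody $M'$ with a one-form $\alpha_0$. It is a sutured contact form, except that it degenerates along $\Lambda$. The added trajectories run directly from $R_-$ to $R_+$, so the maximal invariant set is still $G$.

Fix a small compact neighborhood $W$ of $G$, away from these modifications. Let $\eta_n\to0$, and let $\mu_n$ be a nondegenerate perturbation of $\lambda^{s_0,\eta_n}$. We take the perturbation as $C^\infty$-small as needed, depending on $n$. Using a fixed cutoff, choose forms $\alpha_n\to\alpha_0$ on $M'$ which equal $\mu_n$ near $W$ and $\alpha_0$ near $\partial M'$. For large $n$ they are sutured contact forms.

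A limit of trajectories that stay in a compact set also stays in that set. So the closed orbits of $\alpha_n$ in $M'$, and those of $\mu_n$ in $M$, accumulate only on $G$. For large $n$ they lie in $W$, and the two sets of orbits coincide. In particular $\alpha_n$ is nondegenerate.

Each of these orbits follows a directed closed walk in $G$, since $\theta$ increases in $M_0$. By (\ref{eq:turn}), for a fixed cycle $Z$,
\begin{equation}\label{eq:classaction}
\text{the actions of the orbit sets in the class }Z\in H_1(M')\text{ tend uniformly to }\ell_Z(s_0).
\end{equation}
Indeed, this holds for $\lambda^{s_0,\eta_n}$ because the crossings of the tubes converge to chords. It persists under a small perturbation, because for fixed $n$ the periods in the class $Z$ are bounded.

\subsection{The homology of the block}
\begin{proposition}\label{prop:block}
For large $n$, the group $ECH(M',\alpha_n,Z)$ is $\F$ if $Z$ is a simple cycle, and zero otherwise.
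\end{proposition}
\begin{proof}
\emph{Step 1: a simple cycle has exactly one generator.} An orbit set in a simple class consists of one orbit for each of its loops. So it suffices to show that exactly one orbit of $V_\eta$ follows a given embedded loop once, and that this orbit is nondegenerate. For the loop $\Lambda$ this is clear from (\ref{eq:V}).

Suppose the loop runs through the chords $c_1,\dots,c_j$ in cyclic order. For small $\eta$, the trajectories of $V_\eta$ through $M_{c_i}$ are still parametrized by the values $(p,q)$ of $xy$ at the two ends. Their initial and terminal angles $\theta_i^-(p,q)$ and $\theta_i^+(p,q)$ have derivatives bounded independently of $\eta$. By (\ref{eq:turn}), the orbits following the loop correspond to the solutions of
\[
q_i=\pm r^2e^{-\Theta_i/\eta},\qquad \Theta_i=\theta_{i+1}^-(q_i,q_{i+1})-\theta_i^+(q_{i-1},q_i),\qquad i\in\Z/j .
\]
The sign is prescribed by the faces of $M_0$ through which $c_i$ enters and $c_{i+1}$ leaves. The angle $\Theta_i$ is the real lift close to the length of the path in the loop between these chords. It is bounded below by a positive constant. For small $\eta$ the right-hand sides therefore define a contraction of $[-r^2,r^2]^j$. Its unique fixed point is transversely cut out, as required.

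\emph{Step 2: the total dimension is at most the number of simple cycles.} Color the initial points of the chords black and their terminal points white. Add further vertices to $\Lambda$, away from the ends of the tubes, so that both colors occur and alternate around $\Lambda$. This subdivides $G$ into a bipartite graph $G'$.

Choose a function $g(\theta)$ with simple zeros exactly at the vertices, with $g'>0$ at black vertices and $g'<0$ at white ones. Let $\chi_0(x,y)\ge0$ be supported in $(-r,r)^2$ and equal to $1$ near the origin. On $M'$ consider the vector field
\[
X=V_0+\chi_0(x,y)g(\theta)\partial_\theta ,
\]
where $V_0$ is extended along the added trajectories. Its zeros are the vertices. The stable manifold of a black vertex has dimension one, and that of a white vertex has dimension two.

A trajectory entering $M_0$ from a tube has its angle attracted to a white vertex, so it cannot enter another tube. Hence every nonconstant trajectory runs from $R_-$ or a zero to $R_+$ or a zero. A trajectory joining two zeros either lies in $\Lambda$, or crosses one tube with $p=q=0$. These trajectories are thus exactly the edges of $G'$, each running from black to white. Along them the unstable and stable manifolds are transverse. Indeed, they are $\{y=0\}$ and $\{x=0\}$ along an arc, and $\{p=0\}$ and $\{q=0\}$ in a tube.

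It follows that $X$ determines a sutured Heegaard diagram, as for a gradient field \cite{Sm,Ju}. Take a collar of $R_-$ together with one-handles along the stable manifolds of the black vertices. Its outer boundary $\Sigma$ can be chosen transverse to $X$. Do the same with $R_+$ and the unstable manifolds of the white vertices. The flow makes the region between these two pieces a product. The two families of attaching curves are the intersections of $\Sigma$ with the unstable manifolds of the black vertices and with the stable manifolds of the white vertices. Their intersection points correspond to the edges of $G'$. So the Heegaard Floer generators are the perfect matchings of $G'$.

Give $G'$ the directions of $G$, and let $\mathfrak m_0$ be the matching formed by the arcs directed from white to black. All other edges are directed from black to white. Symmetric difference with $\mathfrak m_0$ is therefore a bijection from perfect matchings to unions of disjoint directed loops. Since $H_2(M')=0$, Theorem~\ref{thm:cgh} bounds $\dim ECH(M')$ by the number of simple cycles.

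By Step 1, the simple cycles already account for this dimension. So all other summands vanish.
\end{proof}

\begin{remark}
At the level of Euler characteristics, this is the cancellation behind the Bowen--Lanford determinant formula for the zeta function of a subshift \cite{BL}. Heegaard diagrams whose generators are unions of loops in a graph also appear in work of Alfieri and Tsang on pseudo-Anosov flows \cite{AT}.
\end{remark}

\subsection{Curves of small energy}
Choose generic adapted almost complex structures for $\mu_n$ on $\R\times Y$. Choose generic tailored ones for $\alpha_n$ on the symplectization of the completion of $M'$. We can arrange that the two choices agree over $W$, and that both converge in $C^\infty_{loc}$ off $\R\times\Lambda$. Let $W'\subset Y$ be the disjoint union of $W$ and thin tubular neighborhoods of the free orbits of action at most $L_0+2$.

The next proof uses compactness of currents in the manner of Taubes \cite{Ta2}.

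\begin{lemma}\label{lem:confine}
Let $C_n$ be connected holomorphic curves for $\mu_n$ whose positive ends have total action at most $L_0+1$. If $\int_{C_n}d\mu_n\to0$, then $C_n\subset\R\times W'$ for large $n$. The same holds for $\alpha_n$, with $W$ in place of $W'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compact}, the ends of $C_n$ lie in the interior of $W'$. Suppose the claim fails. After translating and passing to a subsequence, there are points $(0,w_n)\in C_n$ with $w_n\to w\in\partial W'$.

Let $\sigma$ be the coordinate on $\R$. By Stokes' theorem, the integral of $d\sigma\wedge\mu_n$ over the part of $C_n$ in any slab of height one is at most $L_0+1$. Together with the bound on $\int d\mu_n$, this bounds the area on compact subsets of $\R\times(Y\setminus\Lambda)$. By \cite{FF}, a subsequence converges there to a closed integral current. This current is positive for the limiting almost complex structure. By the monotonicity lemma, its support contains $(0,w)$.

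The form $d\lambda^{s_0,0}$ vanishes on the limit, so its tangent planes are spanned by $\partial_\sigma$ and $V_0$. A closed integral current tangent to a foliation of the same dimension is locally a finite sum of plaques. Thus the limit contains the product of $\R$ with the whole trajectory of $V_0$ through $w$. The slab bound shows that this trajectory has action at most $L_0+1$.

A nonconstant trajectory of finite action is a free orbit or a chord. So $w$ lies in the interior of $W'$, a contradiction. The same proof applies in the completion of $M'$, where every trajectory outside $G$ escapes to infinity and has infinite action.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
By Corollary~\ref{cor:spec} and Proposition~\ref{prop:ech}(3), it suffices to show, for any sequence $\eta_n\to0$, that the quotient $ECC^{L_+}(\mu_n)/ECC^{L_-}(\mu_n)$ is acyclic for large $n$.

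By Lemma~\ref{lem:compact} and nondegeneracy, each relevant embedded orbit either lies in $W$ or is the continuation of a free orbit. By (\ref{eq:classaction}), the quotient is therefore
\begin{equation}\label{eq:window}
\bigoplus_{\Act(\gamma)+\ell_Z(s_0)=\ell_*}\gamma\otimes ECC(M',\alpha_n,Z)
\end{equation}
as a vector space, where $\gamma$ runs over the ECH generators made of free orbits.

The actions of all these generators tend to $\ell_*$. So Lemma~\ref{lem:confine} applies to each component of a current counted by the differential of the quotient. It also applies to the currents counted in $ECC(M',\alpha_n,Z)$. A component in the neighborhood of a free orbit has equal total multiplicities at its positive and negative ends, for homological reasons. It then has zero energy and is a trivial cylinder.

All nontrivial components thus lie over $W$, where the two sets of data agree. Trivial cylinders outside $W$ do not affect their ECH index. Hence (\ref{eq:window}) is an identification of chain complexes. Each summand is acyclic by Proposition~\ref{prop:block}.
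\end{proof}

\section{Changing the size of the neck}\label{sec:size}
\begin{proposition}\label{prop:size}
Let $I=[s_*,a]\subset(0,A)$, and let $L_0,\delta>0$. For all small $\eta$, the modules $ECH(\lambda^{a,\eta})$ and $ECH(\lambda^{s_*,\eta})$ are $(\delta,\,a-s_*+\delta)$-interleaved below $L_0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:ech}(1), we may first make the perturbation of Lemma~\ref{lem:generic}. For $s<s'$ in $I$, let $e(s,s')$ be the infimum of all $\epsilon>0$ with the following property: for all small $\eta$, the modules $ECH(\lambda^{s',\eta})$ and $ECH(\lambda^{s,\eta})$ are $(\epsilon,\,s'-s+\epsilon)$-interleaved below $L_0$. We must show that $e(s_*,a)=0$.

The function $e$ is subadditive under concatenation of intervals. By Lemma~\ref{lem:lipschitz}, there is a constant $C$ with
\begin{equation}\label{eq:crude}
e(s,s')\le C(s'-s).
\end{equation}

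Call a generic $s_0$ \emph{regular} if any two functions in $\mathcal S$ which agree at $s_0$ have the same derivative there. The points where two smooth functions agree with different derivatives are isolated. Near a generic point only finitely many functions occur. Hence almost every $s_0$ is regular. We claim that for regular $s_0$,
\begin{equation}\label{eq:fine}
e(s,s')=o(s'-s)\qquad\text{as }s,s'\to s_0\text{ with }s\le s_0\le s'.
\end{equation}

Let $0=\ell_0<\ell_1<\dots<\ell_m$ be the values at $s_0$ of the functions in $\mathcal S$ which do not exceed $L_0+\frac12$. Let $v_j\ge0$ be the common derivative of the functions with value $\ell_j$, and put $w_j(u)=\ell_j+v_j(u-s_0)$. Choose $t_j\in(\ell_j,\ell_{j+1})$ for $j<m$. Choose $t_m\in(L_0+\frac12,L_0+1)$ below any further value.

Fix $\epsilon>0$ and let $\Delta=s'-s$ be small. By Corollary~\ref{cor:spec}, for small $\eta$ and all $u\in[s,s']$, each point of $\Spec(\lambda^{u,\eta})\cap[0,t_m]$ has distance less than $\epsilon\Delta$ from some $w_j(u)$. By Proposition~\ref{prop:ech}(3), the diagram
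\[
E_0\to E_1\to\dots\to E_m,\qquad E_j=ECH^{t_j}(\lambda^{u,\eta}),
\]
does not depend on $u\in[s,s']$. Let $E(u)$ be the persistence module which equals $E_j$ on $(w_j(u),w_{j+1}(u)]$, where $w_{m+1}=\infty$. By Proposition~\ref{prop:ech}(2), it is $(\epsilon\Delta,\epsilon\Delta)$-interleaved with $ECH(\lambda^{u,\eta})$ below $L_0$.

If $v_j>1$, then no simple cycle contributes to the value $\ell_j$, by Lemma~\ref{lem:speed}. In that case $E_{j-1}\to E_j$ is an isomorphism by Proposition~\ref{prop:window}. So the position of $w_j$ does not affect the isomorphism type of $E(u)$. For the remaining $j$ we have
\[
0\le w_j(s')-w_j(s)\le\Delta .
\]
The maps of the diagram therefore give a $(0,\Delta)$-interleaving of $E(s')$ and $E(s)$. Thus $e(s,s')\le2\epsilon\Delta$, which proves (\ref{eq:fine}).

Now fix $\epsilon>0$, and choose an open set $O$ of measure less than $\epsilon$ containing all points which are not regular. Assign to each regular point a neighborhood in which (\ref{eq:fine}) gives $e(s,s')\le\epsilon(s'-s)$. Assign to every other point a neighborhood inside $O$. By Cousin's lemma, $I$ has a finite partition into closed intervals, each contained in the neighborhood assigned to one of its own points. Summing (\ref{eq:crude}) and (\ref{eq:fine}) gives $e(s_*,a)\le\epsilon(a+C)$. Let $\epsilon\to0$.
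\end{proof}

\section{The \texorpdfstring{$U$}{U} map for a thin handle}\label{sec:thin}
We use the following results of Wang \cite{W}, which build on \cite{FS}. Fix $L>0$, generic attaching points $p_i\in Y_i$, and generic base points $z_i\in Y_i$. Attach a sufficiently small Weinstein handle, with belt sphere $S$ and equator $h$. After an arbitrarily small perturbation the contact form is nondegenerate. There is then an almost complex structure, generic off $\R\times S$, with these properties.
\begin{itemize}
\item[(W1)] The embedded orbits of action less than $L$ are $h$ and those of $\lambda_1$ and $\lambda_2$. The latter miss $S$ \cite[Section 4.2]{W}.
\item[(W2)] There are regular planes $P_N,P_S$ of ECH index one, positively asymptotic to $h$, whose translates foliate $\R\times(S\setminus h)$. In the trivialization $\tau$ with $CZ_\tau(h)=0$, both have asymptotic winding number zero. Their leading coefficients have opposite signs \cite[Theorem 3.4, Lemmas 3.5 and 3.16]{W}.
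\item[(W3)] Between generators of action less than $L$ that do not contain $h$, the maps $\partial$, $U_{z_1}$ and $U_{z_2}$ have the same coefficients as $\partial_1+\partial_2$, $U_1$ and $U_2$ \cite[Lemmas 5.2 and 6.1]{W}.
\end{itemize}
The next lemma is the intersection argument of \cite[Section 5]{W}, arranged so that it needs no assumption on the index.

\begin{lemma}\label{lem:nocross}
Let $C$ be a component of a holomorphic current between generators of action less than $L$. Suppose that $C$ is neither $\R\times h$ nor a translate of $P_N$ or $P_S$. Then $C$ is disjoint from $\R\times S$ and has no positive end at $h$.
\end{lemma}
\begin{proof}
The curve has at most one positive and one negative end at $h$, and these are simply covered. Its other asymptotic orbits miss the hemispheres, so they do not link $h$. Hence the intersection number of $C$ with $\R\times h$ is $\mathrm{wind}_+-\mathrm{wind}_-$, where an absent end contributes zero. Since $CZ_\tau(h)=0$, we have $\mathrm{wind}_+\le0\le\mathrm{wind}_-$. By positivity of intersections, $C$ misses $\R\times h$ and both winding numbers vanish.

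For a translate $P$ of either plane, we have
\[
\#(C\cap P)=Q_\tau(C,P)+l_\tau(C,P).
\]
Here the relative intersection pairing $Q_\tau$ is unchanged by translation, and the asymptotic linking number $l_\tau$ at $h$ is at most zero \cite{Hu2}. Translate $P$ far upward. At every height, it is then much farther from $h$ than a positive end of $C$ at $h$ can be. So it misses $C$, and $l_\tau=0$. Thus $Q_\tau=0$. Positivity now gives $C\cap P=\emptyset$ and $l_\tau(C,P)=0$ for every translate.

Suppose that $C$ has a positive end at $h$. The eigenfunctions of winding number zero which can govern a positive end span a line. By (W2), some translate $P$ then has the same leading term as $C$. By \cite{Si}, the difference of the two ends is governed by an eigenfunction with faster decay, which has negative winding number. This contradicts $l_\tau(C,P)=0$.
\end{proof}

\begin{proposition}\label{prop:thin}
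Fix $L_0$ and generic attaching points. Let $\lambda$ be the form above, with $L=L_0+1$ and a handle of sufficiently small size $s$. Then $ECH(\lambda)$ and $H_*(\Cone)$ are $(0,s)$-interleaved below $L_0$.
\end{proposition}
\begin{proof}
Let $\Act'$ be the action of a generator with $h$ omitted, so that $\Act'\le\Act\le\Act'+s$. By (W1), the generators with $\Act'<L_0$ span the vector space $\Cone^{L_0}$. It suffices to identify $(\partial,U_{z_1})$ with $(\partial_{cone},U_1)$ on this space, using isomorphisms and homotopies which preserve the filtration by $\Act'$.

Each current counted below has one nontrivial component. By Lemma~\ref{lem:nocross}, this component is either a plane, or it lies on the $Y_i$ side of $S$ for one $i$. In the second case it strictly lowers the action of the $C_i$ factor. It is also disjoint from the trivial cylinders over $h$ and over the orbits on the other side. Adding such cylinders, as long as the orbit sets remain generators, does not change the ECH index. The two planes cancel in the differential, so (W3) gives
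\[
\partial=\partial_1+\partial_2+h(u_1+u_2)
\]
for action-decreasing operators $u_i$ on $C_i$.

Choose a generic path from $z_1$ to $z_2$ which crosses $S$ once, in the northern hemisphere. Counting index one currents through this path gives a homotopy $K$ with $U_{z_1}+U_{z_2}=[\partial,K]$; see \cite[Section 2.5]{HT1} and \cite[Section 6.1]{W}. By the same description of the curves,
\[
K=\Pi+K_1+K_2,\qquad K_i=k_i+hk_i'.
\]
Here $k_i$ and $k_i'$ are action-decreasing operators on $C_i$. The operator $\Pi$ counts $P_N$: it deletes $h$, and it kills generators without $h$. Since $[\partial,\Pi]=u_1+u_2$, we get
\[
U_{z_1}+u_1+[\partial,K_1]=U_{z_2}+u_2+[\partial,K_2].
\]
Note that $[\partial,K_i]=[\partial_i+hu_i,K_i]$. So the left side strictly lowers the action of the $C_1$ factor, while the right side leaves that factor unchanged. Hence both sides vanish. In particular $U_{z_1}$ is homotopic to $u_1$. Setting $h=0$ and using (W3) gives $U_i=u_i+[\partial_i,k_i]$.

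Conjugation by $1+hk_2$ fixes $u_1$ and changes the differential to $\partial_1+\partial_2+h(u_1+U_2)$. For this differential, $\Pi$ is a homotopy from $u_1$ to $U_2$. Conjugation by $1+hk_1$ then fixes $U_2$ and changes the differential to $\partial_{cone}$. Finally, $\Pi$ is a homotopy from $U_2$ to $U_1$. All these maps preserve the filtration by $\Act'$ and the homology classes, and the two conjugating maps fix $\emptyset$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $L_0$. In the following chain, all interleavings are below $L_0$. We call an error \emph{small} if it can be made as small as we wish by choosing, in this order, a function $f$, a size $s<a$, and $\eta$.
\begin{enumerate}
\item By Lemma~\ref{lem:compare}, $ECH(\lambda)$ and $ECH(\lambda^{a,\eta})$ are $(\kappa L,\kappa L)$-interleaved up to a small error.
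\item By Proposition~\ref{prop:size}, $ECH(\lambda^{a,\eta})$ and $ECH(\lambda^{s,\eta})$ are $(0,a-s)$-interleaved up to a small error.
\item Let $\lambda_W$ be the form given by a Weinstein handle of size $s$ at the centers of the boxes. Its delay is $O(s)$. By Lemma~\ref{lem:compare}, $ECH(\lambda^{s,\eta})$ and $ECH(\lambda_W)$ are interleaved with a small error.
\item Move the centers to nearby generic points by small strict contact translations, cutting off the contact Hamiltonians inside the boxes. The resulting diffeomorphism pulls $\lambda_1\sqcup\lambda_2$ back to $e^f(\lambda_1\sqcup\lambda_2)$, where $f$ is small and vanishes near the centers. For all small $s$, the form $e^f\lambda_W$ is thus a Weinstein connected sum of $\lambda_1$ and $\lambda_2$ at generic points. By Propositions~\ref{prop:ech}(1) and \ref{prop:thin}, $ECH(\lambda_W)$ and $H_*(\Cone)$ are $(0,s)$-interleaved up to a small error.
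\end{enumerate}
Composing these, we find that for every $\delta>0$ the modules $ECH(\lambda)$ and $H_*(\Cone)$ are $(\kappa L+\delta,\ \kappa(L+a)+\delta)$-interleaved below $L_0$. Both modules are tame, so Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(1) A Reeb orbit of $\lambda$ is a cover of $h$, or an orbit of one of the $\lambda_i$, or has action at least $T$. Hence $ECH^L(\lambda)=\F$ for $L\le a$. On the other hand, $H_*(\Cone^L)$ has basis $\emptyset,h$ for all $0<L\le\kappa a$. If $\kappa a'<a$, choose $L>0$ with $\kappa(L+a')\le a$. Then $\Phi\circ\Psi$ is an isomorphism of two-dimensional spaces which factors through $\F$. This is impossible.

(2) Choose a nonzero function $f(\rho,t)\ge0$ supported in the interior of the box, away from the support of $\nu$. By (\ref{eq:conformal}), the forms $\lambda=\lambda^{a,\epsilon}$ and $\lambda'=e^{\epsilon f}\lambda$ come from necks of size $a$ and delay at most $d=C\epsilon$. Their contact volumes satisfy $\operatorname{vol}(\lambda')\ge(1+c'\epsilon)\operatorname{vol}(\lambda)$, with $c'>0$ independent of $\epsilon$.

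Suppose that both are interleaved with $H_*(\Cone)$ by the functions $(1+cd)L+\mathrm{const}$. Then $c_k(\lambda')\le(1+cd)^2c_k(\lambda)+\mathrm{const}$ for all $k$. The connected sum is the tight three-sphere, so $c_k^2/k\to2\operatorname{vol}$ by \cite{CHR}. Thus $1+c'\epsilon\le(1+cC\epsilon)^4$. This fails for small $\epsilon$ if $c<c'/(4C)$.
\end{proof}

\end{document}
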